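# Heteroclinic coordination of many minds: the non-smooth torus at finite coupling and the instability of its basin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afraimovich, Zaks and Rabinovich proved that two three-mode Lotka–Volterra units, one weakly driving the other, possess a non-smooth torus of heteroclinic orbits. Their simulations indicated that the trajectories attracted to it are unstable. We treat any number $M$ of units with arbitrary numbers of modes. Explicit linear inequalities on the coupling, which may be mutual and need not be small, guarantee a heteroclinic $M$-torus. For one-way coupling we obtain necessary and sufficient conditions for its existence and, apart from a neutral case, for its attraction. We prove that every trajectory in the basin is Lyapunov unstable, both for weak coupling of any form and for finite one-way coupling. At weak coupling the $M$ largest length-related Lyapunov exponents approach a common, explicit positive value. In the original example, the torus exists and attracts for coupling $0\le p<45/176$ and for no larger $p$, with two positive exponents throughout.

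**Keywords:** winnerless competition, heteroclinic torus, average Lyapunov functions, length-related Lyapunov exponents

**Recall of a story can be pictured as a journey through metastable states. When several people influence one another, their joint journey follows a torus with edges and corners. We determine how strong the influence may become before this torus is lost, and when the torus attracts. We also prove that motions near it are sensitive to initial conditions, although the torus carries no chaos: a small error grows roughly in proportion to the elapsed time when the influence is weak.**

## I. Introduction

Afraimovich, Zaks and Rabinovich [1] modelled the transfer of episodic memory by two Lotka–Volterra units ("minds"), each with a three-saddle heteroclinic cycle [2,3]. They showed that the product of the cycles survives sufficiently weak master–slave coupling, and that it attracts if all nine saddles are dissipative. They also outlined an extension to weak mutual coupling.

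The admissible coupling was not estimated there. Instability of trajectories in the basin, and positivity of two length-related Lyapunov exponents, were supported numerically. Moreover, the example simulated in [1] does not satisfy the dissipativity hypothesis (see Sect. V).

### Earlier work and present results

The closest studies are the following.

- Afraimovich, Moses and Young [4] constructed attracting heteroclinic cylinders and Möbius strips with dissipative saddles.
- Podvigina, Castro and Labouriau [5] gave sufficient stability conditions for networks, chiefly those with equilibria on coordinate axes and unstable manifolds of dimension at most two.
- Ashwin and Field [6], and Agarwal, Rodrigues and Field [7], analysed uncoupled products of planar homoclinic and heteroclinic attractors.
- Pikovsky and Nepomnyashchy [8] studied diffusive coupling, which destroys the invariant hyperplanes.
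- Afraimovich and Neiman [9] introduced length-related exponents and evaluated them numerically.

To our knowledge, these and later works give neither the torus at finite coupling nor a proof of the instability reported in [1].

Our stability argument uses Hofbauer's average Lyapunov functions and his criterion for a single cycle [10], combined with Morse decompositions in the manner of Garay and Hofbauer [11]. Geometric growth of residence times near one cycle is classical [2,12].

Section II introduces the model. Section III establishes existence and attraction of the torus (Theorems 1 and 2). Section IV proves instability in the basin (Theorems 3 and 4). Section V treats two examples, including that of [1].

## II. The model of a group of minds

Mind $a=1,\dots,M$ has a cyclically ordered set $I_a$ of $N_a\ge3$ modes. We write $i+1$ for the successor of $i$ in its own mind. The amplitudes $x_i\ge0$ obey

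$$
\dot x_i=x_i\lambda_i(x),\qquad 
\lambda_i=s_i(x)-\sum_{j\in I_a}\rho_{ij}x_j,\qquad 
s_i=\sigma_i-\sum_{j\notin I_a}\eta_{ij}x_j\qquad(i\in I_a).\tag{1}
$$

Here $\sigma_i>0$, $\rho_{ij}>0$ and $\rho_{ii}=1$. The couplings $\eta_{ij}$ may have either sign. A superscript $a$ denotes the block of mind $a$. The *support* of a trajectory is its set of nonzero coordinates, and a *positive* trajectory has full support.

### A. Configurations of coupling

Let $\mathcal C_a$ be the open convex cone of vectors $(s_i)_{i\in I_a}$ such that, for all $i$,

$$
s_i>0,\qquad s_{i+1}>\rho_{i+1,i}s_i,\qquad s_k<\rho_{ki}s_i\quad(k\ne i,i+1).\tag{2}
$$

These are the usual conditions for a heteroclinic cycle in an isolated mind with excitation $s$.

A *selection* $S$ consists of one mode from each mind. A *vertex* $O_S$ is an equilibrium with support $S$. We consider two hypotheses.

**(A) Arbitrary architecture.** There are $R_i>0$ such that $s^a(x)\in\mathcal C_a$ and $s_i(x)\le R_i$ for all $a,i$ and all $x\in\mathcal K$. Here $\mathcal K$ consists of the points with $0\le x_j\le R_j$ whose support in each mind lies in a pair of consecutive modes.

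**(B) Hierarchy.** Each mind is influenced only by minds with smaller numbers, and $s^a(O_S)\in\mathcal C_a$ for all $a$ and $S$. The vertices are found recursively from $x_i=s_i(O_S)$, $i\in S$.

For fixed $R$, hypothesis (A) is a finite list of linear inequalities for $\eta$. For inhibitory coupling one can take $R=\sigma$. If all $\sigma^a\in\mathcal C_a$, every sufficiently small $\eta$ satisfies (A) with $R=2\sigma$.

### B. The torus and its contours

Call $O_S$ *regular* if it is a hyperbolic sink in its own coordinate subspace, and if the rate $\lambda_k(O_S)$ of an absent mode is positive for the successors of the modes of $S$ and negative otherwise.

For a set $J$ of minds, let $S^J$ be obtained from $S$ by advancing the modes of these minds by one step. Put

$$
T=\bigcup_S W^u(O_S),\qquad Z(S,J)=\{x\in W^u(O_S):\ \operatorname{supp}x=S\cup S^J\}.
$$

We call $T$ a *heteroclinic torus* if:

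1. all vertices exist and are regular;
2. every orbit in $Z(S,J)$ tends to $O_{S^J}$;
3. a homeomorphism of $T$ onto the product of $M$ polygons takes each $Z(S,J)$ onto the corresponding open $|J|$-dimensional face.

Let $T(S,J)$ be the subtorus on which every mind outside $J$ has only its mode from $S$. The sets $T(S,\{a\})$ are the *frozen contours*.

Let $\lambda^{(j)}$ be the vector $\lambda^a$ at the vertex of a frozen contour where mode $j$ is active. For an isolated mind, $\lambda^{(j)}_k=s_k-\rho_{kj}s_j$. Define

$$
B_{ii}=0,\qquad B_{ij}=-\lambda^{(j)}_{i+1}/\lambda^{(i)}_{i+1}\quad(j\ne i).
$$

The nonzero entries are $B_{i,i-m}>0$ for $1\le m\le N_a-2$, so $B$ is irreducible. Its spectral radius $\nu$ is the *index* of the contour. For three modes, $\nu^3$ is the product of the contraction rates divided by the product of the expansion rates.

If $u>0$ is a left Perron vector of $B$ and $w_{i+1}=u_i/\lambda^{(i)}_{i+1}$, then

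$$
w\cdot\lambda^{(j)}=(1-\nu)u_j\quad\text{for all }j.\tag{3}
$$

Let $\zeta>0$ be the unique number for which the matrix with entries $B_{i,i-m}\zeta^{-m}$ has spectral radius one. Then $\zeta>1$ exactly when $\nu>1$. With its right Perron vector $h$, the sequence $h_n\zeta^n$ solves

$$
d_n=\sum_{m=1}^{N_a-2}B_{n,n-m}\,d_{n-m}.\tag{4}
$$

Mode indices are always read modulo $N_a$. For any solution of (4), the ratio $d_n/(h_n\zeta^n)$ is a convex combination of its preceding $N_a-2$ values.

### C. Length-related Lyapunov exponents

Let $L(t)=\sum_a\int_0^t|\dot x^a|\,dt$ be the sum of the Euclidean lengths travelled by the minds. It differs from the total Euclidean length by a factor of at most $\sqrt M$. For solutions $f(t)$ of the variational equation, set

$$
\Lambda_j=\sup_{\dim E=j}\ \inf_{0\ne f(0)\in E}\ \limsup_{t\to\infty}\frac{\log|f(t)|}{L(t)}.
$$

The upper limit follows [9]. We shall see that it cannot be replaced by a limit.

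## III. Non-smooth torus: existence and attraction

### A. Auxiliary facts

We use two standard results.

**Structural stability** [13,14]. Let a smooth field on a compact manifold point strictly inward along the boundary. Suppose its nonwandering set consists of finitely many hyperbolic equilibria whose stable and unstable manifolds are transverse. Then every $C^1$-close field has the same properties. It is topologically equivalent to the given field by a homeomorphism taking each equilibrium to its continuation.

**Chain recurrence** [15]. Limit sets of bounded half-orbits are internally chain transitive, as are Hausdorff limits of such sets. On a compact global attractor, every nonwandering point belongs to such a set. A chain transitive set is either contained in a given repeller or disjoint from it, and it lies in one member of any Morse decomposition.

The next lemma is also classical. Part (b) is the Ura–Kimura criterion.

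**Lemma 1.** *Let $Y$ be a compact invariant set.*

*(a) Suppose every forward orbit in $Y$ converges to an equilibrium at which a continuous function $\psi$ is negative. Then there are $c,C>0$ and a neighborhood of $Y$ in which every orbit segment of duration $t$ satisfies $\int\psi\le C-ct$.*

*(b) If every backward half-orbit in some neighborhood of $Y$ lies in $Y$, then $Y$ is asymptotically stable.*

*Proof.* (a) Each point of $Y$ has a time $t\ge1$ with $\int_0^t\psi<-1$. By compactness, the same holds near $Y$ with bounded $t$. Cut the segment into such pieces.

(b) Suppose points converging to $Y$ leave a small compact neighborhood $U$. Their exit times tend to infinity. A limit of their exit points lies on $\partial U$ and has its backward half-orbit in $U$, which is impossible. Thus $Y$ is stable. The limit sets of nearby points are invariant subsets of $U$, so they lie in $Y$. ∎

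For positive constants $R_i$, introduce the clocks

$$
\theta_i=\log\frac{x_{i+1}}{R_{i+1}}-\kappa_i\log\frac{x_i}{R_i},\qquad 
\kappa_i=\max\{\rho_{i+1,i},\,1/\rho_{i,i+1}\}.
$$

With sums taken within the mind, (1) gives

$$
\dot\theta_i=s_{i+1}-\kappa_is_i+(\kappa_i-\rho_{i+1,i})x_i+(\kappa_i\rho_{i,i+1}-1)x_{i+1}
+O\Big(\sum_{k\ne i,i+1}x_k\Big),\tag{5}
$$

$$
\frac{d}{dt}\log\frac{x_k}{x_i^{\rho_{ki}}}=s_k-\rho_{ki}s_i+O\Big(\sum_{j\ne i}x_j\Big).\tag{6}
$$

In (5) the coefficients of $x_i$ and $x_{i+1}$ are nonnegative, and $s_{i+1}-\kappa_is_i>0$ on $\mathcal C_a$.

### B. Existence at finite coupling

Fix $S$. Let $E_S$ be the coordinate face spanned by the $M$ pairs $(x_i,x_{i+1})$, $i\in S$.

**Lemma 2.** *Under (A) or (B), all vertices exist and are regular. An orbit in $E_S$ on which no pair vanishes converges to $O_{S^J}$, where $J$ is the set of minds with $x_{i+1}>0$.*

*Proof.* Assume (A). On the box $\prod_{j\in S}[0,R_j]$, the affine function $s_k$ takes values in $(0,R_k]$. Hence

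$$
\sum_{j\in S}|\eta_{kj}|R_j<R_k\qquad(k\in S).
$$

So $x\mapsto(s_k(x))_{k\in S}$ is a contraction of this box in the norm $\max|x_k|/R_k$. Its fixed point is $O_S$. Diagonal dominance makes it a sink in its subspace, and (2) gives the remaining signs.

Suppose $x\in E_S$ and $\mu=\max x_k/R_k>1$. At a maximizing index,

$$
\lambda_k\le\mu s_k(x/\mu)-(\mu-1)\sigma_k-\mu R_k\le-(\mu-1)\sigma_k.
$$

Thus orbits approach $\mathcal K$, and $s^a(x(t))$ eventually stays in a compact subset of $\mathcal C_a$. If both members of a pair are positive, (5) gives $\theta_i\to\infty$, so $x_i\to0$.

Write $O=O_{S^J}$. The surviving modes $k\in S^J$ satisfy $\dot x_k=x_k(s_k(x)-x_k+o(1))$. Comparison with logistic equations yields

$$
\limsup|x_k-O_k|\le\limsup|s_k(x)-s_k(O)|.
$$

By the contraction property, all these upper limits vanish.

Under (B), the Jacobian within the subspace of a vertex is triangular with negative diagonal. Argue by induction on $a$. Once the earlier minds converge, $s^a(x(t))$ tends to a vector in $\mathcal C_a$. Mind $a$ is then bounded, and the same clock and logistic arguments apply. ∎

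**Theorem 1.** *Under (A) or (B), $T$ is a heteroclinic torus. It persists under all sufficiently small changes of the parameters of (1), including added feedback. For hierarchical coupling, (B) is also necessary.*

*Proof.* (i) *Lifting.* In $E_S$ put $x_k=r_k^2$. The system $\dot r_k=r_k\lambda_k/2$ is smooth on $(\mathbb R^2\setminus\{0\})^M$. By Lemma 2, each forward orbit converges to one of finitely many hyperbolic equilibria, the lifts of the vertices. Hence there is a compact global attractor $\mathcal A$. A sublevel set of a smooth Lyapunov function is a compact manifold $D\supset\mathcal A$ on whose boundary the field points inward.

(ii) *Recurrence.* For $i\in S$, the rate $\lambda_{i+1}$ is positive at all equilibria of $\mathcal A\cap\{r_{i+1}=0\}$. By Lemma 1(a), a forward half-orbit staying near this set has $r_{i+1}=0$. By Lemma 1(b) in reversed time, the set is a repeller in $\mathcal A$.

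Consequently, the set $J$ of minds with $r_{i+1}\ne0$ is constant on any chain transitive set. Such a set lies in

$$
Y_J=\{r_{i+1}=0\text{ for the minds outside }J\}.
$$

Within $Y_J$, the lifts of $O_{S^J}$ are sinks whose basins cover the set. Being compact and invariant, it consists of these sinks. So all nonwandering points are equilibria.

(iii) *Transversality.* Consider an orbit from an equilibrium $P$ to a lift $P'$ of $O_{S^J}$. The manifold $W^s(P')$ is open in $Y_J$. The coordinates normal to $Y_J$ vanish along the orbit, and their axes are unstable eigendirections at $P$. Thus $W^u(P)$ is transverse to $Y_J$ near $P$, and therefore along the whole orbit. Structural stability applies on $D$.

(iv) *Cells.* Let $P_J$ be the nonnegative lift of $O_{S^J}$. Coordinates keep their signs along orbits. Hence, for $J\subset J'$,

$$
W^u(P_J)\cap W^s(P_{J'})
$$

is exactly the nonnegative lift of $Z(S^J,J'\setminus J)$.

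This remains true after a small change of parameters. Indeed, all orbits in $D$ still converge to lifted vertices, and an orbit with $r_{i+1}\ne0$ cannot converge to one where $\lambda_{i+1}>0$. The topological equivalence therefore maps $T\cap E_S$ onto its perturbed counterpart, cell by cell.

(v) *Continuation.* Under (A), replace $\eta$ by $t\eta$ with $0\le t\le1$. This preserves (A), because $t\mathcal K\subset\mathcal K$. Under (B), deform $s^M,s^{M-1},\dots,s^2$ in turn, linearly, to constant vectors in their cones. Convexity preserves (B).

Both paths end at an uncoupled system, for which $T\cap E_S$ is a product of closed arcs. By (iv), each $T\cap E_S$ is a closed cube with the prescribed faces along the entire path and near it. Thus $T$ is a regular cell complex with the same incidence relations as the product of polygons. Extending a homeomorphism over successive skeleta by coning proves property 3.

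Finally, in a hierarchy $s^a(O_S)$ does not depend on the mode $i$ selected in mind $a$. At the vertex, $x_i=s_i$ and $\lambda_k=s_k-\rho_{ki}s_i$. Regularity for every $i$ is therefore precisely (2). ∎

### C. Attraction

Consider the following finite system of linear inequalities.

**(H)** For each $S$ and each nonempty $J$, there are weights $w_k\ge0$ on the modes of the minds in $J$ such that $\sum_kw_k\lambda_k<0$ at all vertices of $T(S,J)$.

**Theorem 2.** *Let $T$ be a heteroclinic torus.*

*(a) Under (H), $T$ is asymptotically stable.*

*(b) If some frozen contour has $\nu<1$, then $T$ is not Lyapunov stable.*

*(c) For hierarchical coupling, (H) holds whenever all frozen contours have $\nu>1$.*

*Proof.* (a) Otherwise, Lemma 1(b) provides backward half-orbits $x^{(n)}$ outside $T$ that stay within $1/n$ of $T$. Pass to a subsequence on which they have a common support $F$ and their limit sets converge. The limit is a chain transitive subset of $T\cap\mathbb R_+^F$.

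Let $J$ consist of the minds all of whose modes belong to $F$. In every other mind, number the modes starting after a missing one. Any switch of such a mind within $F$ increases its number. Hence the subtori $T(S,J)$, $S\subset F$, ordered by the sum of these numbers, form a Morse decomposition of $T\cap\mathbb R_+^F$.

It follows that, for large $n$, a backward tail of $x^{(n)}$ lies in a prescribed neighborhood of one $T(S,J)$.

If $J$ is empty, that subtorus is the hyperbolic point $O_S$. Then $x^{(n)}\subset W^u(O_S)\subset T$, a contradiction.

If $J$ is nonempty, $\Pi=\prod x_k^{w_k}$ is positive on $x^{(n)}$, and $d\log\Pi/dt=\sum w_k\lambda_k$. Lemma 1(a) gives $\Pi\to\infty$ as $t\to-\infty$, contradicting boundedness.

(b) The face with support $S\cup I_a$ meets $T$ exactly in $T(S,\{a\})$. By (3) and Lemma 1(a), $\Pi$ would grow without bound on any orbit with this support that stayed near the contour. All these orbits therefore reach a fixed positive distance from $T$.

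(c) Let $a$ be the first mind in $J$. The vector $s^a$ is the same at all vertices of $T(S,J)$. Use the weights (3) for this mind and zero weights for the others. ∎

Condition (H) is open in the parameters. In particular, it holds at weak coupling whenever each isolated mind has $\nu>1$.

## IV. Instability in the basin

Throughout this section, $T$ is a heteroclinic torus. Lemmas 3–5 assume

**(C)** $s^a(T)\subset\mathcal C_a$ for all $a$.

This follows from (A), since the proof of Lemma 2 shows that $T\subset\mathcal K$. Choose $R_i\ge\max_Ts_i$. Then $x_i\le R_i$ on $T$.

The letters $c,C$ denote positive constants. In Lemmas 3–5 they depend only on $\rho$, $R$, a bound for $\eta$, and compact subsets of the cones containing $s^a(T)$. We write $y\asymp z$ for $cz\le y\le Cz$.

### A. The sequence of switches

Let $x(t)$ be a positive trajectory that stays within $\varepsilon$ of $T$, in the maximum norm, for $t\ge0$. A *companion* is a positive trajectory that stays within $\varepsilon$ of $x(t)$.

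**Lemma 3.** *For small $\varepsilon$, each mind has switching times $\tau_n\to\infty$ with $\theta_n(\tau_n)=0$. During the $n$-th stay $[\tau_{n-1},\tau_n]$,*

$$
x_n\ge c,\qquad x_k\le\chi(t):=Ce^{-c\,\operatorname{dist}(t,\{\tau_j\})}\quad(k\ne n).\tag{7}
$$

*Companions satisfy (7) with the same $\tau_n$. Moreover, $x_k(\tau_n)\le\varepsilon$ for $k\ne n,n+1$, and $\Delta_n:=\tau_n-\tau_{n-1}\ge c\log(1/\varepsilon)$.*

We call mode $n$ the *leader* of this stay.

*Proof.* On $T$, the sum $y$ of the modes of a mind satisfies $\dot y\ge y(c-Cy)$, and every orbit starts at a vertex. So near $T$ the largest mode is at least some $c_0>0$. Also, if two modes exceed $\varepsilon$, they are consecutive and the others do not exceed $\varepsilon$.

Choose $\mu<c_0$ so small that the remainders in (5) and (6) are less than half of $s_{i+1}-\kappa_is_i$ and $|s_k-\rho_{ki}s_i|$, respectively, whenever the modes in those remainders are at most $2\mu$. Require also that $\theta_i<0$ when $x_i\ge c_0$ and $x_{i+1}=\mu$. Take $\varepsilon$ much smaller than $\mu$.

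By (6), the mind cannot keep all modes but one below $\mu$ forever. Thus at some instant two modes $i,i+1$ are at least $\mu$. While the others stay below $\mu$, we have $\dot\theta_i\ge c$. Hence $x_{i+1}$ stays bounded away from zero, and within bounded time $x_i$ falls below $\mu$ and remains there.

By (6), a third mode eventually reaches $\mu$. It must be $i+2$. At that instant $x_i\le\varepsilon$ and $x_{i+1}\ge c_0$, so $\theta_i>0$ and $\theta_{i+1}<0$. The argument now repeats with $i+1$ in place of $i$.

Let $\tau_n$ be the zero of $\theta_n$ in the corresponding round. It is reached in bounded time, during which both modes $n,n+1$ are bounded away from zero. Outside bounded end pieces of a stay, all nonleaders are at most $\mu$. There (6) shows that each $x_k/x_n^{\rho_{kn}}$ is bounded and increases or decreases exponentially. This proves (7). For companions, use $2\mu$.

Finally, during stay $n$ the mode $n+1$ grows from at most $\varepsilon$ to at least $c$, at a bounded logarithmic rate. ∎

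**Lemma 4.** *For small $\varepsilon$ and large $n$, $\Delta_{n+1}\asymp\Delta_n$. Let $\zeta$ correspond to a constant excitation $s^*\in\mathcal C_a$, and let $\delta>0$. If $\varepsilon$ is small enough and $s^a(x(t))$ is close enough to $s^*$ during stays $n,\dots,n+j$, then*

$$
c\,\zeta^je^{-\delta j}\le\Delta_{n+j}/\Delta_n\le C\zeta^je^{\delta j}.\tag{8}
$$

*Proof.* Mode $n+1$ is of order one at both $\tau_{n+1-N_a}$ and $\tau_n$. Integrate (6) over the intervening stays. By (7),

$$
\sum_{m=0}^{N_a-2}\int_{\text{stay }n-m}\big(s_{n+1}-\rho_{n+1,n-m}s_{n-m}\big)\,dt=O(1).
$$

The integrand is at least $c$ for $m=0$ and at most $-c$ otherwise. Since stays are long, the right side can be absorbed, giving

$$
\Delta_n=\sum_{m=1}^{N_a-2}b_{n,m}\Delta_{n-m},\qquad c\le b_{n,m}\le C.
$$

This implies the first assertion. Under the additional hypothesis, the coefficients are within factors $e^{\pm\delta}$ of those in (4). Comparison with $h_n\zeta^n$ gives (8). ∎

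### B. Growth of perturbations

A variation $f$ of a positive trajectory can be written as $f_k=x_kv_k$. For a companion $x'$, put $v_k=\log(x_k'/x_k)$ and $f=x'-x$. In both cases,

$$
\dot v=-(\rho+\eta)f,\qquad f_k=\xi_k(t)v_k.\tag{9}
$$

Here $\rho$ is block diagonal. In the first case $\xi=x$. In the second, $\xi_k$ lies between $x_k$ and $x'_k$. Thus $\xi$ always satisfies (7). We also use the equation of a single mind,

$$
\dot v=-\rho f+g(t),\qquad f_k=\xi_kv_k.\tag{10}
$$

**Lemma 5.** *The following hold for (10). They also hold for (9), with $g=0$ and the switches of all minds counted, if $\eta$ is small.*

*(a) On an interval $[t',t'']$ containing a bounded number of switches,*

$$
\max|v|+\int|f|\le C\Big(|v(t')|+\int|g|\Big).
$$

*(b) If $g=0$ and there are $n-1$ switches in $[t',t'']$, then*

$$
\max|v|\le C\big(|v(t')|+n^2\max|f|\big).
$$

*Proof.* Split $f$ into its leader and nonleader parts. Between switches, let $y$ be the sum of $|v_i|$ over the leaders. In the $\ell^1$ norm,

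$$
\dot y\le-\tfrac12|f_{\rm lead}|+C|f_{\rm rest}|+|g|,\qquad |f_{\rm rest}|\le\chi|v|.\tag{11}
$$

For (9), $\chi$ is summed over the minds. Integrating (11), and then the equation for $v$, gives

$$
|v(t)|+\int_{t'}^t|f|\le C\Big(|v(t')|+\int_{t'}^t|g|+\int_{t'}^t\chi|v|\Big).
$$

The integral of $\chi$ between switches is bounded. Gronwall's inequality proves (a).

For (b), put $V=\max|v|$ and $F=\max|f|$. At a switch, $y$ jumps by at most $CF$. Also $|f_{\rm rest}|\le\sqrt{\chi FV}$ and $\int\sqrt\chi\le Cn$. Integrating as before yields

$$
V\le C\big(|v(t')|+nF+n\sqrt{FV}\big),
$$

which implies (b). ∎

### C. Weak coupling of any form

Suppose each isolated mind has $\sigma^a\in\mathcal C_a$ and index $\nu_a>1$. Let $\ell_a$ be the length of its cycle, and put

$$
\Lambda_*=\Big(\sum_{a=1}^M\frac{\ell_a}{N_a\log\zeta_a}\Big)^{-1}.
$$

**Theorem 3.** *For every $\delta\in(0,1)$ and all sufficiently small $\eta$, the torus $T$ is asymptotically stable and every trajectory in its basin is Lyapunov unstable. Every positive trajectory in the basin satisfies*

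$$
(1-\delta)\Lambda_*\le\Lambda_M\le\dots\le\Lambda_1\le(1+\delta)\Lambda_*.
$$

*Proof.* Existence and stability follow from Theorems 1 and 2. Take a positive trajectory in the basin, and shift time so that it stays within $\varepsilon$ of $T$.

(i) *Time scales.* Lemma 4 applies with $s^*=\sigma^a$. Summing (8) shows that $\tau_n\asymp\Delta_n$ for large $n$. So the $\tau_n$ also satisfy estimates of the form (8), and each late interval $[t,2t]$ contains a bounded number of switches.

Choose a large $t_*$ at distance at least $ct_*$ from the switches of all minds. For each mind, form a grid $\{t_n\}$ consisting of $t_*$ and the midpoints of its later stays. Number it so that $t_n<\tau_n<t_{n+1}$.

Below, $o(1)$ denotes a quantity that tends to zero with $|\eta|+\varepsilon+1/t_*$, uniformly in $n$. The number of switches of mind $a$ up to time $t$ is

$$
n_a(t)=(1+o(1))\frac{\log t}{\log\zeta_a}+O(1).\tag{12}
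$$

(ii) *One passage.* Let $\lambda^{(i)}$ refer to the isolated mind, let $\rho_{\cdot i}$ be the $i$-th column of its matrix, and let $e_k$ be coordinate vectors. Define $Q_i$ by

$$
Q_i\rho_{\cdot i}=0,\qquad Q_i\lambda^{(i)}=\lambda^{(i+1)},\qquad Q_ie_k=e_k\quad(k\ne i,i+1).
$$

These vectors form a basis, because $\rho_{ii}=1$, $\lambda_i^{(i)}=0$ and $\lambda^{(i)}_{i+1}>0$. We claim that solutions of (9) satisfy

$$
v^a(t_{n+1})=Q_nv^a(t_n)+o(1)|v(t_n)|.\tag{13}
$$

By Lemma 5(a) for (9), the forcing $g$ exerted by the other minds has integral $o(1)|v(t_n)|$. By Lemma 5(a) for (10), it remains to find approximate solutions of the unforced equation whose defects have integral $o(1)$.

Let $\bar x(t)$ be the separatrix of the isolated mind from saddle $i=n$ to saddle $i+1$, normalized by $\theta_i(0)=0$. Then $\xi^a(\tau_n+t)-\bar x(t)=o(1)$ on bounded intervals. Indeed, by Lemma 3 any limit of the shifted trajectories is a planar solution that has $\theta_i(0)=0$ and tends to saddle $i$ backward in time.

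There are three kinds of approximate solution.

- For $k\ne i,i+1$, the constant $e_k$ has defect $O(\xi_k)$. Its integral is $o(1)$ by local convergence and (7).
- The vector $\rho_{\cdot i}\exp(-\int_{t_n}^t\xi_i)$ has defect $O(\chi)$. Follow it for time $ct_*/2$. Both the integrated defect and its final value are $o(1)$. Lemma 5(a) keeps the true solution small afterwards.
- The rate vector $\bar\lambda(t-\tau_n)$ along the separatrix passes from $\lambda^{(i)}$ to $\lambda^{(i+1)}$. Its defect is $\rho$ applied to the componentwise product $(\xi^a-\bar x)\bar\lambda$. This is bounded by $C\chi$, since the leader component of $\bar\lambda$ decays exponentially away from $\tau_n$. Its integral is again $o(1)$.

This proves (13).

(iii) *Spectrum of one turn.* Write $N=N_a$ and consider $v_{n+1}=Q_nv_n$. After one step, the $n$-th component of $v_n$ is zero. Hence

$$
v_n=\beta_n\lambda^{(n)}+z_n,
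$$

where components $n,n+1$ of $z_n$ vanish. With $d_n=\beta_{n-1}-\beta_n$, the iteration becomes

$$
z_n-z_{n-1}=d_n\lambda^{(n)}.
$$

Component $n+1$ vanishes in both $z_n$ and $z_{n+1-N}$. Summation therefore shows that $d_n$ obeys (4). Consequently every solution is $O(\zeta^n)$.

Conversely, take

$$
d_n=h_n\zeta^n,\qquad \beta_n=-\sum_{j\le n}d_j,\qquad z_n=\sum_{j\le n}d_j\lambda^{(j)}.
$$

Equation (4), applied to successive blocks of $N$ terms, shows that $z_n$ has the required zero components. This gives a nonzero solution with $v_{n+N}=\zeta^Nv_n$. Thus $Q_N\cdots Q_1$ has spectral radius $\zeta^N$.

(iv) *Growth in time.* Fix $\alpha<1$ close to one, such that no eigenvalue of the product for any mind has modulus $\zeta_a^{N_a\alpha}$. Split each periodic iteration into the invariant subspaces with growth rates above and below $\zeta_a^\alpha$. The fast subspaces are nonzero. Let $E$ be their direct sum at time $t_*$, so that $\dim E\ge M$.

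Suppose a solution starting in $E$ has

$$
K=\sup_{t\ge t_*}|v(t)|(t/t_*)^{-\alpha}<\infty.
$$

The error in (13) is at most $o(1)K(t_n/t_*)^\alpha$. Sum the variation-of-constants formula from infinity for the fast component. Sum it from $t_*$ for the slow component, whose initial value is zero. By (8) and the fixed spectral gap, both sums are geometric. They give

$$
|v^a(t_n)|\le o(1)K(t_n/t_*)^\alpha.
$$

Lemma 5(a) extends this estimate between grid points. Hence $K\le o(1)K$, and $K=0$. Therefore

$$
\sup_{t\ge t_*}t^{-\alpha}|v(t)|=\infty\qquad\text{whenever }0\ne v(t_*)\in E.\tag{14}
$$

By Lemma 5(b) and (12), these solutions satisfy $\limsup\log|f(t)|/\log t\ge\alpha$.

For a fixed $\alpha>1$, there is no fast subspace. The forward sum, with $K$ taken over a finite interval, gives $K\le C|v(t_*)|+o(1)K$. So every variation is $O(t^\alpha)$.

(v) *Length.* The bounded vector $v=\lambda(x(t))$ solves (9) with $f=\dot x$. Hence $\int|\dot x|\le C$ on each grid interval.

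The difference $\lambda^a(x(t))-\bar\lambda(t-\tau_n)$ therefore solves (10) with $\int|g|=o(1)$. Its initial value is $o(1)$: at $t_n$ the nonleaders are small, and the leader has relaxed logistically to $\sigma_n+o(1)$. Lemma 5(a) and the last estimate in (ii) give

$$
\int_{t_n}^{t_{n+1}}|\dot x^a(t)-\dot{\bar x}(t-\tau_n)|\,dt=o(1).
$$

One turn thus has length $\ell_a+o(1)$. By (12),

$$
L(t)=(1+o(1))\Lambda_*^{-1}\log t+O(1).
$$

Together with (iv), this proves the bounds on the exponents.

(vi) *Nonlinear instability.* Suppose $x(t)$ is Lyapunov stable. Choose a small nonzero $v(t_*)\in E$, and start a trajectory at $x'_k(t_*)=x_k(t_*)e^{v_k(t_*)}$. By stability it is a companion. The subspace $E$ does not depend on $\xi$, so (14) applies. But $f=x'-x$ is bounded, and Lemma 5(b) gives $|v(t)|=O(\log^2t)$. This is a contradiction.

Finally, suppose a trajectory in the basin has a missing mode. Arbitrarily close positive trajectories also lie in the basin. By Lemma 3 they repeatedly raise that mode above $c$. So this trajectory is unstable as well. ∎

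There are arbitrarily late intervals of length comparable to $t$ that contain no switches. In their middles, (7), (11) and the polynomial bound on $v$ give $|f(t)|\le Ce^{-ct}$. Thus $\liminf\log|f|/L=-\infty$, and the limit written in [1] does not exist for the directions with positive exponent. A related phenomenon for ordinary exponents was described by Ott and Yorke [16].

### D. Finite one-way coupling

Under (C), put

$$
\pi_i=\rho_{i,i+1}\rho_{i+1,i},\qquad \gamma_i=\min_T(s_{i+1}-\kappa_is_i)>0,
$$

$$
G_a=\sum_{i\in I_a}\log\rho_{i,i+1}
-\sum_{i\in I_a:\ \pi_i<1}\frac{1-\pi_i}{\gamma_i}
\Big(\frac{R_{i+1}}{\pi_i}+\frac{R_i}{\rho_{i,i+1}}\Big).
$$

The first sum is positive, because $s_i<\rho_{i,i+1}s_{i+1}$ for all $i$. So $G_a>0$ automatically if every $\pi_i\ge1$.

**Theorem 4.** *Assume (B), with all frozen indices greater than one. Then every trajectory in the basin of $T$ is Lyapunov unstable. If also (C) holds and $G_a>0$ for $a\ge2$, then $\Lambda_M>0$ for every positive trajectory in the basin.*

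*Proof.* The first mind is autonomous. Theorem 3 with $M=1$ proves the first assertion, and supplies a variation of that mind with positive power growth. Now take a positive trajectory in the basin and assume the additional hypotheses.

(i) *Counting switches.* We show by induction that each mind switches a bounded number of times in $[t,2t]$, for large $t$. Suppose this holds for the minds preceding $a$.

Away from fixed neighborhoods of their switches, $s^a$ is close to a frozen value, for which $\zeta>1$. The interval $[t/2,t]$ contains such a subinterval of length $ct$. By (8), some stay meeting it has length comparable to $t$ or greater.

Up to time $2t$, only boundedly many stays meet the excluded neighborhoods. By Lemma 4, each of these stays, and each block between them, reduces $\Delta_n$ by at most a bounded factor. All stays in $[t,2t]$ therefore have length at least $c't$, which completes the induction.

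Together with $\Delta_{n+1}\le C\Delta_n$, this gives $n_a(t)\asymp\log t$. Apply Lemma 5(a) on each stay to $v=\lambda^a(x(t))$, with $g=\dot s^a$. Induction on $a$ gives $L(t)=O(\log t)$.

(ii) *A growing variation in mind $a\ge2$.* A variation initially supported in this mind obeys (10) with $g=0$ and $\xi=x^a$. Let $\Phi(t)$ be its fundamental matrix. Then

$$
\det\Phi=\exp\Big(-\int\sum_{k\in I_a}x_k\Big).
$$

As usual for competitive systems, the adjoint equation

$$
\dot\omega_k=x_k\sum_j\rho_{jk}\omega_j
$$

preserves positivity. Fix a positive solution. By Cramer's rule,

$$
|\omega(t)|\det\Phi(t)\le C\|\Phi(t)\|^{N_a-1}.\tag{15}
$$

Let $t_n$ be the midpoint of stay $n$, and put $i=n$. In this step, $o(1)$ refers to $n\to\infty$. On $[t_n,t_{n+1}]$, the modes other than $i,i+1$ have supremum and integral $o(1)$. This follows from (7), their values $o(1)$ at $\tau_n$, and their bounded logarithmic derivatives.

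By comparison for cooperative linear systems, $\omega_i\ge y_1$ and $\omega_{i+1}\ge\rho_{i,i+1}y_2$, where

$$
\dot y_1=x_i(y_1+\pi_iy_2),\qquad \dot y_2=x_{i+1}(y_1+y_2),
$$

with $y_1(t_n)=\omega_i(t_n)$ and $y_2(t_n)=0$. For $y=y_1+y_2$ and $q=y_2/y\in[0,1]$,

$$
\frac{\dot y}{y}=x_i+x_{i+1}-(1-\pi_i)x_iq,
$$

$$
\dot q=x_{i+1}(1-q)-x_iq\big(1-(1-\pi_i)q\big).
$$

The second equation and (7) imply $q(t_{n+1})\to1$.

If $\pi_i\ge1$, the last term in $\dot y/y$ is nonnegative. If $\pi_i<1$, then $\dot q\le x_{i+1}-\pi_ix_iq$, and hence

$$
\int_{t_n}^{t_{n+1}}x_iq\le\frac1{\pi_i}\int_{t_n}^{\tau_n}x_{i+1}+\int_{\tau_n}^{t_{n+1}}x_i.
$$

On this interval, $\dot\theta_i\ge\gamma_i-o(1)$ and $\theta_i(\tau_n)=0$. Moreover,

$$
x_{i+1}\le(R_{i+1}+o(1))e^{\theta_i},\qquad x_i\le(R_i+o(1))e^{-\theta_i/\kappa_i},
$$

with $\kappa_i=1/\rho_{i,i+1}$. Therefore

$$
\int_{t_n}^{t_{n+1}}x_iq\le\frac1{\gamma_i}\Big(\frac{R_{i+1}}{\pi_i}+\frac{R_i}{\rho_{i,i+1}}\Big)+o(1).
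$$

It follows that $\log[\omega_n(t_n)\det\Phi(t_n)]$ increases by at least $G_a-o(1)$ over each turn. By (15), $\|\Phi(t_n)\|$ grows at least exponentially in $n$. Lemma 5(b) and (i) now give a variation of mind $a$ with

$$
\limsup\frac{\log|f^a(t)|}{\log t}>0.
$$

(iii) *Independence.* Choose one such initial variation in each mind. In any nontrivial linear combination, consider the first mind with a nonzero coefficient. Its block is unaffected by the other terms, so the combination has positive power growth. Since $L(t)=O(\log t)$, we obtain $\Lambda_M>0$. ∎

## V. Variation of the coupling strength

### A. The original master–slave example

In [1], the master has $\sigma=(1,1.1,0.9)$ and the slave has $\sigma'=(2.2,2.1,1.9)$. In each mind, $\rho_{kj}$ equals $\hat\rho_{kj}$ times the ratio of its $k$-th and $j$-th excitation rates, where

$$
(\hat\rho_{21},\hat\rho_{32},\hat\rho_{13})=(0.6,0.7,0.62),\qquad
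(\hat\rho_{12},\hat\rho_{23},\hat\rho_{31})=(1.55,1.45,1.65).
$$

Master mode $j$ inhibits slave mode $k$ with coefficient $p(k+0.2j^2)$.

At $p=0$, the vertex with both first modes active has weakest contraction $0.585$ and strongest expansion $0.84$. It is not dissipative, so the attraction theorem of [1] does not apply.

Freeze the master at saddle $j$ and put

$$
u_k=s_k/\sigma'_k=1-p(k+0.2j^2)\sigma_j/\sigma'_k.
$$

Condition (2) requires positivity of the $u_k$ and of the following expressions. Slopes are rounded to three decimals.

| Expression | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $u_2-0.6u_1$ | $0.40-0.720p$ | $0.40-0.927p$ | $0.40-0.941p$ |
| $1.55u_2-u_1$ | $0.55-1.078p$ | $0.55-1.373p$ | $0.55-1.379p$ |
| $u_3-0.7u_2$ | $0.30-0.951p$ | $0.30-1.173p$ | $0.30-1.134p$ |
| $1.45u_3-u_2$ | $0.45-1.394p$ | $0.45-1.723p$ | $0.45-1.668p$ |
| $u_1-0.62u_3$ | $0.38+0.499p$ | $0.38+0.464p$ | $0.38+0.264p$ |
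| $1.65u_1-u_3$ | $0.65+0.784p$ | $0.65+0.715p$ | $0.65+0.384p$ |

The first entry to vanish is $u_3-0.7u_2=\frac3{10}-\frac{88}{75}p$, at $j=2$. It does so at

$$
p_*=\frac{45}{176}\approx0.2557.
$$

The $u_k$ are still positive there. For $0\le p<p_*$, each even row exceeds the preceding odd row. The quantity $\nu^3$ is the product of these three ratios, so all slave contours have $\nu>1$. The master has the same index as the slave at $p=0$.

To verify (C), put $X_j=x_j/\sigma_j$ for the master. In the plane of modes $1,2$,

$$
\frac d{dt}(X_1+X_2)=(\sigma_1X_1+\sigma_2X_2)(1-X_1-X_2)-0.11X_1X_2.
$$

In the other two planes, the last coefficient is $-0.225$ or $-0.205$. So $\sum X_j\le1$ on the master cycle. The slave excitation is therefore a convex combination of $\sigma'$ and its three frozen values, and (C) follows.

For the slave, $(\pi_1,\pi_2,\pi_3)=(0.93,1.015,1.023)$. Take $R=\sigma'$. The second row of the table gives $\gamma_1>0.19\,\sigma_2'/1.55$. Hence

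$$
G_2>\log(1.55\cdot1.45\cdot1.65)-\frac{0.07}{0.19}\cdot\frac83>0.3.
$$

Theorems 1, 2 and 4 now give the following.

**Corollary.** *For $p\ge0$, the example of [1] has a heteroclinic torus if and only if $p<45/176$. Throughout this range the torus is asymptotically stable, every trajectory in its basin is Lyapunov unstable, and every positive trajectory in the basin has at least two positive length-related exponents.*

The threshold is slightly below the value $p\approx0.27$ at which the simulations of [1] show a change of regime.

### B. Loss of attraction through synchrony

For mutual coupling, attraction of all frozen contours is not sufficient. Take two identical three-mode minds with $\sigma_i=1$, $\rho_{i+1,i}=1/2$ and $\rho_{i-1,i}=8/5$. Let each mode inhibit its twin with strength $p\ge0$.

Hypothesis (A) holds with $R_i=1$ for $p<3/8$. Every frozen contour then has

$$
\nu^3=\frac{0.6\,(0.36-p^2)}{0.5\,(0.25-p^2)}>1.
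$$

The sum of all six rates $\lambda_k$ is $2(2p-0.1)/(1+p)$ at vertices where twin modes are active. At the other vertices it is $-2(0.1+p)$. So (H) holds for $p<1/20$.

For $1/20<p<3/8$, apply the argument of Theorem 2(b) within the invariant diagonal $x^1=x^2$. The synchronous cycle repels, and the torus is unstable. Thus (H) gives the exact attraction threshold in this family too.

## VI. Discussion

The torus of [1] extends to groups of any size and to finite coupling. In a hierarchy, finitely many eigenvalues at the vertices decide its existence and, outside the neutral case, its attraction. Dissipativity of individual saddles and restrictions on leading directions are unnecessary.

*Origin of the instability.* At weak coupling, the variation of the residence times obeys, to leading order, the same recurrence (4) as the residence times themselves. Perturbations therefore grow roughly like $t$, while length grows like $\log t$. This explains why the $M$ leading exponents have a common limit even when the minds slow down at different rates.

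*Fluctuations.* Our results concern the deterministic equations. The simulations in [1] impose a lower barrier on the amplitudes, which prevents indefinite slowing down. The exponent values measured there need not agree with $\Lambda_*$.

*What remains open.* For mutual coupling we prove only sufficiency of (A) and (H) in general, and instability of trajectories only when the coupling is weak. We do not decide attraction when a frozen index equals one, nor whether the condition $G_a>0$ can be dropped from Theorem 4.
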